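\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Br}{Br}
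\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\HH}{H}

\title[Diagonal degree $2$ K3 surfaces]{The remaining Brauer--Manin obstructions on diagonal degree $2$ K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gvirtz, Loughran and Nakahara counted the K3 surfaces
$$w^2=A_1x_1^6+A_2x_2^6+A_3x_3^6$$
with a Brauer--Manin obstruction to the Hasse principle in two special families, and bounded the number of all others of height at most $T$ by $O_\varepsilon(T^{1+\varepsilon})$. We show that this number is asymptotic to $cT(\log T)^{9/2}$ with $c>0$. The surfaces in question lie in exactly two further families, and we obtain an asymptotic formula for each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about failures of the Hasse principle among the K3 surfaces
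\begin{equation}\label{eqn:X}
X_\bA:\quad w^2=A_1x_1^6+A_2x_2^6+A_3x_3^6\quad\subset\PP(3,1,1,1)
\end{equation}
over $\Q$, where $\bA=(A_1,A_2,A_3)$ is a triple of non-zero integers. We say that $X_\bA$ is \emph{obstructed} if it has a Brauer--Manin obstruction to the Hasse principle, that is, if it has adelic points but none of them is orthogonal to $\Br X_\bA$.

The first obstructed surfaces of this shape were found by Corn and Nakahara \cite{CN}. Gvirtz, Loughran and Nakahara \cite{GLN} then asked how frequent they are, and distinguished three cases:
\begin{enumerate}
\item[(1)] no $-3A_i$ is a square, and no $A_j/A_k$ with $j\ne k$ is a cube;
\item[(2)] some $-3A_i$ is a square;
\item[(3)] some $A_j/A_k$ with $j\neq k$ is a cube.
\end{enumerate}
Let $N_i(T)$ be the number of $\bA$ in case $(i)$ such that $\max|A_j|\le T$ and $X_\bA$ is obstructed. Their main theorem \cite[Thm.~1.4]{GLN} states that
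$$N_1(T)\ll_\varepsilon T^{1+\varepsilon},\qquad N_2(T)\asymp\frac{T^{3/2}\log\log T}{(\log T)^{2/3}},\qquad N_3(T)\asymp\frac{T^{3/2}}{(\log T)^{3/8}}.$$
The bound for $N_1(T)$ is obtained by discarding subfamilies whose Brauer groups are not computed. It leaves open whether case (1), which contains almost all triples, contains any obstructed surface.

\subsection{Brauer--Manin obstruction}
We determine the asymptotic behaviour of $N_1(T)$.

\begin{theorem}\label{thm:N1}
There is a constant $c>0$ such that $N_1(T)\sim c\,T(\log T)^{9/2}$ as $T\to\infty$.
\end{theorem}

Thus the order of magnitude of all three counting functions is known. We can also say exactly where the obstructed surfaces lie. Consider the following two disjoint subfamilies of (1), and define $N_4(T)$ and $N_5(T)$ as above:
\begin{enumerate}
\item[(4)] $\bA$ lies in case (1) and $4A_1A_2A_3$ is a cube;
\item[(5)] $\bA$ lies in case (1) and $27A_1A_2A_3$ is a sixth power.
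\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:main}
If $X_\bA$ is obstructed, then $\bA$ lies in one of the cases \textup{(2), (3), (4), (5)}. Hence $N_1(T)=N_4(T)+N_5(T)$. There are constants $c_4,c_5>0$ such that
$$N_4(T)\sim c_4\,T(\log T)^{9/2},\qquad N_5(T)\sim c_5\,T^{1/2}(\log T)^{67/4}.$$
\end{theorem}

The first assertion has no exceptional set, and it concerns the whole Brauer group, transcendental classes included. The constant $c_5$ is a product of local densities as in \eqref{eqn:constant}, and $c_4$ is a finite sum of such products.

In case (4) the obstruction generically comes from a quaternion algebra. An example is
\begin{equation}\label{eqn:ex4}
w^2=23\,(5x_1^6-50x_2^6-x_3^6).
\end{equation}
The algebra is obtained by writing the sextic as a symmetric determinant and applying a construction of Hassett and V\'arilly-Alvarado \cite{HVA}. The determinant reflects a rational $2$-torsion point on the Jacobian of $\sum A_iy_i^3=0$, as does the Brauer class on $x^3+y^3+2z^3=a$ found by Colliot-Th\'el\`ene and Wittenberg \cite{CTW}.

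\subsection{Odd order obstructions}
In case (5) the obstruction comes from an algebra of order $3$, and it is decided by one $3$-adic condition:
\begin{equation}\label{eqn:star}
3A_1,\,3A_2,\,3A_3\in\Q_3^{\times2}\quad\text{and}\quad A_1/A_2\notin\Q_3^{\times3}.
\end{equation}

\begin{theorem}\label{thm:odd}
Suppose that $\bA$ lies in none of the cases \textup{(2), (3), (4)}, and that $X_\bA$ is everywhere locally soluble. Then $X_\bA$ is obstructed if and only if $27A_1A_2A_3$ is a sixth power and \eqref{eqn:star} holds.
\end{theorem}

For instance, the Hasse principle fails for
\begin{equation}\label{eqn:ex5}
w^2=39\,(x_1^6+13x_2^6+169x_3^6).
\end{equation}
By contrast, classes of odd order never obstruct the Hasse principle on diagonal quartic surfaces over $\Q$ \cite{IS}.

\subsection{Structure of the paper}
In Part 1 we construct the two algebras, evaluate them at local points, and count the surfaces which they obstruct. The counting uses Heath-Brown's method of linked variables \cite{HB,FK}. Santens \cite{San} used this method to count obstructed diagonal quartic surfaces; see also \cite{Shaw} for del Pezzo surfaces of degree $2$.

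In Part 2 we control the rest of the Brauer group. We start from the description of the cohomology of $X_\bA$ in \cite{GLN}, which follows \cite{GS}. Splitting the cohomology into cyclic modules over local rings lets us treat algebraic and transcendental classes together, without a computer. Part 3 deduces the three theorems.

\subsection{Notation and conventions}
We write $X=X_\bA$, $\Pi=A_1A_2A_3$ and $K=\Q(\omega)$, where $\omega$ is a primitive cube root of unity. We put $t_i=A_ix_i^6$, so that $w^2=t_1+t_2+t_3$, and we let $C\subset\PP^2$ be the branch curve $t_1+t_2+t_3=0$. A \emph{boundary point} of $X$ is a point with $wx_1x_2x_3=0$. A \emph{rescaling} of $X$ is a surface obtained by multiplying the coordinates by non-zero constants of the ground field.

We denote quaternion algebras by $(a,b)$, cyclic algebras of degree $3$ by $(a,b)_\omega$, and the group of constant classes by $\Br_0X$. Local invariants are locally constant, so we may compute them on any dense Zariski open subset. The absolute Galois group of $F$ is $\Gamma_F$, and $M\{\ell\}$ is the $\ell$-primary torsion of $M$. References to \cite{GLN} use the numbering of the arXiv version.

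\part{Counting Brauer--Manin obstructions}

\section{Brauer group preliminaries}

\subsection{Two Brauer group elements}
Suppose first that $\Pi=2B^3$. For $\{i,j,k\}=\{1,2,3\}$ put
\begin{equation}\label{eqn:z}
z_k=\frac{A_iA_jx_i^2x_j^2}{B^2x_k^4},\qquad\text{so that}\qquad z_k^3=\frac{4t_it_j}{t_k^2},\quad z_1z_2z_3=4.
\end{equation}

\begin{proposition}\label{prop:D}
Over any field of characteristic $0$, the class $\cD=(A_i,1-z_k)$ is independent of the choice of $i\ne k$ and lies in $\Br X$.
\end{proposition}

\begin{proof}
The symmetric matrix
\begin{equation}\label{eqn:matrix}
\begin{pmatrix}A_1x_1^2&-Bx_3^2&-Bx_2^2\\-Bx_3^2&A_2x_2^2&-Bx_1^2\\-Bx_2^2&-Bx_1^2&A_3x_3^2\end{pmatrix}
\end{equation}
has determinant $-B^2(t_1+t_2+t_3)=-B^2w^2$ and principal $2\times 2$ minors $-B^2x_k^4(1-z_k)$. Over the function field of $X$ it is therefore equivalent to $\langle A_i,-A_i(1-z_k),1-z_k\rangle$ for any $i\neq k$. The associated conic has class $(A_i,1-z_k)$, which proves the independence. The conic is smooth where $w\ne0$, so $\cD$ is unramified there. It is unramified along the irreducible curve $w=0$ because $1-z_k$ is a unit at its generic point. By purity, $\cD\in\Br X$.
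\end{proof}

Suppose next that $27\Pi\in\Q^{\times6}$. Then $r=A_1/A_2$ agrees with $A_2/A_3$ and with $A_3/A_1$ modulo cubes. Choose $\theta\in\sqrt{-3}\,\Q$ with $\theta^2=-A_3/(A_1A_2)$, and put
\begin{equation}\label{eqn:s}
s=\frac{\theta wx_3^3}{x_1^3x_2^3},\qquad\text{so that}\qquad s^2=-\frac{t_3w^2}{t_1t_2},\quad 1-s^2=\frac{(t_1+t_3)(t_2+t_3)}{t_1t_2}.
\end{equation}

\begin{proposition}\label{prop:E}
Let $f=(1+s)/(1-s)$. Then $\cE=\cores_{K/\Q}(r,f)_\omega$ lies in $\Br X$.
\end{proposition}

\begin{proof}
By \eqref{eqn:s}, every zero or pole of $f$ is a component of $t_1+t_3=0$ or of $t_2+t_3=0$. In its function field $A_1/A_3$ or $A_2/A_3$ is a cube, hence so is $r$. Thus $(r,f)_\omega$ is unramified on $X_K$.
\end{proof}

\subsection{Local solubility}
We will often use the following observation. Suppose that two of the terms $a,b$ of the equation $t_1+t_2+t_3-w^2=0$ satisfy $1+b/a\in\Q_p^{\times6}$. Then replacing $(a,b)$ by $(a+b,0)$ gives a boundary point. We say that $b$ is \emph{absorbed}. This is possible if $b/a$ is divisible by $8$ when $p=2$, by $9$ when $p=3$, and by $p$ when $p\ge5$.

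\begin{lemma}\label{lem:soluble}
Let $p\ge5$ and $\bA\in(\Q_p^\times)^3$.
\begin{enumerate}
\item If all the $A_i$ are units, or if $p\ge17$ and two of them are units, then $X(\Q_p)\ne\emptyset$.
\item If $X(\Q_p)\neq\emptyset$, then $X(\Q_p)$ contains a boundary point or $X$ is a rescaling of $X_{(3,3,3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $A_i,A_j$ be units. Any $\F_p$-point of the smooth genus $2$ curve $w^2=A_ix_i^6+A_jx_j^6$ lifts to a boundary point of $X$. Such a point exists for $p\ge17$ by the Hasse--Weil bound. It exists for $p=5,11$ because cubing is bijective and every conic over $\F_p$ has a point. For $p=7,13$ we may assume that no coefficient is a square. If $p=13$, then one of $A_i\pm A_j$ is a square or zero in $\F_p$, and $-1$ is a sixth power. If $p=7$, then the sum of two distinct non-squares is a square. This leaves only the rescalings of $X_{(3,3,3)}$, which has the point $(3:1:1:1)$.

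For (2), take a non-boundary point. If the four terms do not all have the same valuation, then one of them can be absorbed. Otherwise we may rescale so that all $A_i$ are units, and the proof of (1) applies.
\end{proof}

\section{Counting preliminaries}\label{sec:counting}

\subsection{Set-up}
We treat both families at once. Let $(n,\kappa)$ be $(3,4)$ or $(6,27)$, and let $\cF$ be the set of triples of non-zero integers with $\kappa\Pi\in\Q^{\times n}$. For a place $v$, let $\cF_v\subset(\Q_v^\times/\Q_v^{\times6})^3$ be the finite set of classes with $\kappa\Pi\in\Q_v^{\times n}$. Put $L=\log T$.

A \emph{type} is a vector $\be\in\Z_{\ge0}^3$ whose sum $|\be|$ equals $n$. The three permutations of $(n,0,0)$ are the \emph{corners}. Let $\cV$ be the set of types other than the corners and $(1,1,1)$.

Fix a finite set $S$ of places containing $\infty$ and all $p\le13$. A system $\Omega$ of non-empty subsets $\Omega_v\subset\cF_v$ is \emph{admissible} if for each $p\notin S$:
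\begin{itemize}
\item $\Omega_p$ contains every class of valuation $(0,0,0)$, and none of valuation $(1,1,1)$;
\item a class whose valuation is a corner or belongs to $\cV$ lies in $\Omega_p$ if and only if $X(\Q_p)\ne\emptyset$.
\end{itemize}
Valuations of classes are understood modulo $6$. For $\be\in\Z_{\geq0}^3$, let $\nu_p(\be)$ be the proportion of the classes of valuation $\be$ in $\cF_p$ which lie in $\Omega_p$. We put $\nu_p(\be)=0$ if there is no such class.

Let $p\notin S$. By Lemma \ref{lem:soluble} we have $\nu_p(\be)=1$ for the corners, and we put $\delta_\be=1$ for them. The types in $\cV$ are listed below up to permutation. The number $\nu_p(\be)$ depends only on $p\bmod12$, and $\delta_\be$ denotes its mean over the primes.
$$\begin{array}{c|c|c|c|c|c}
n&\be&\text{number}&X(\Q_p)\ne\emptyset\text{ if and only if}&\nu_p(\be)&\delta_\be\\\hline
3&(2,1,0)&6&A_1\text{ or }A_3\text{ is a square}&3/4&3/4\\\hline
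6&(5,1,0),(3,1,2)&12&A_3\text{ is a square}&1/2&1/2\\
6&(4,2,0)&6&\text{some }A_i\text{ is a square}&\frac78+\frac18(\frac3p)&7/8\\
6&(3,3,0),(1,1,4)&6&A_3\text{ is a square or }p\equiv2\ (3)&\frac34-\frac14(\frac{-3}p)&3/4\\
6&(2,2,2)&1&\text{always}&1&1
\end{array}$$
In the first three rows the non-zero $t_i$ have distinct valuations, so the one of least valuation must be a square. In the fourth row, solubility means that $A_3$ is a square or that $-A_1/A_2$ is a sixth power. Here $-A_1/A_2$ is a unit which equals $-3A_3$ modulo squares, and this gives the stated condition. The last row follows from Lemma \ref{lem:soluble} after rescaling $w$. We put
$$\beta=\sum_{\be\in\cV}\delta_\be=\begin{cases}9/2,&n=3,\\67/4,&n=6,\end{cases}\qquad
\mathcal I_n=\int\prod_{\be\in\cV}\frac{y_\be^{\delta_\be-1}\,\mathrm{d}y_\be}{\Gamma(\delta_\be)},$$
where the integral is over the polytope given by $y_\be\ge0$ and $\sum_\be e_iy_\be\le1$ for $i=1,2,3$.

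\begin{proposition}\label{prop:count}
Let $\Omega$ be admissible. The number of $\bA\in\cF$ with $\max|A_i|\le T$ and $\bA\in\Omega_v$ for all $v$ is asymptotic to $c(\Omega)T^{3/n}L^\beta$, where
\begin{equation}\label{eqn:constant}
c(\Omega)=\mathcal I_n\cdot\#\Omega_\infty\cdot\prod_p\Big(1-\frac1p\Big)^{\beta+3}\sum_{\be\in\Z_{\ge0}^3}\frac{\nu_p(\be)}{p^{|\be|/n}}>0.
\end{equation}
\end{proposition}

The product is taken in increasing order of $p$. It converges to a positive number because its factors are positive and $\sum_p(\nu_p(\be)-\delta_\be)/p$ converges for each $\be\in\cV$. The proof occupies the rest of this section.

\subsection{A change of variables}
If $\bA\in\cF$ and $p\notin S$, then $n\mid v_p(\Pi)$. Sorting the primes $p\notin S$ with $v_p(\Pi)=n$ by their type, we write uniquely
$$A_i=d_i\,a_i^n\prod_\be m_\be^{e_i}.$$
Here $\be$ runs over the non-corner types. The triple $\bd$ lies in $\cF$, and $\Delta=|d_1d_2d_3|$ satisfies $v_p(\Delta)\ne n$ for all $p\notin S$. The $a_i$ and $m_\be$ are positive, squarefree, pairwise coprime, and coprime to
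$$Q=12\prod_{p\in S\text{ or }p\mid\Delta}p.$$
An Euler product shows that $\sum_\bd\Delta^{-3/(4n)}$ converges. Given $\bd$ and the $m_\be$, the number of choices of $(a_1,a_2,a_3)$ with $\max|A_i|\le T$ is at most
\begin{equation}\label{eqn:trivial}
T^{3/n}\Delta^{-1/n}\prod_\be m_\be^{-1}.
\end{equation}

We record one consequence for later use. Call $\bA$ \emph{generic} if no $A_j/A_k$ with $j\ne k$ is a cube and $-1,3,A_1,A_2,A_3$ are independent in $\Q^\times/\Q^{\times2}$. Generic triples lie in case (1).

\begin{lemma}\label{lem:nongeneric}
For $n=3$, there are $O(TL^4)$ non-generic $\bA\in\cF$ with $\max|A_i|\le T$.
\end{lemma}

\begin{proof}
If some $A_j/A_k$ is a cube, then $m_\be=1$ for all $\be\in\cV$. If $\prod A_i^{\xi_i}\in\{\pm1,\pm3\}\Q^{\times2}$ with $0\ne\xi\in\{0,1\}^3$, then $m_\be=1$ whenever $\xi\cdot\be$ is odd. In each case at most four of the seven variables $m_\be$ remain. Now sum \eqref{eqn:trivial}.
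\end{proof}

In Proposition \ref{prop:count} only the $m_\be$ with $\be\in\cV$ can exceed $1$. By \eqref{eqn:trivial} the $\bd$ with $\Delta>L^{100n}$ contribute $O(T^{3/n})$. We therefore fix $\bd$ with $\Delta\le L^{100n}$, and let $N_\bd(T)$ be its contribution. Let $\phi$ be the indicator function of the conditions $\bA\in\Omega_v$ for $v\mid Q\infty$. It depends only on the $a_i$ and $m_\be$ modulo $Q$. The only other conditions are those at the primes dividing the $m_\be$.

\subsection{Linked variables}
Let $W=\F_2^3$ if $n=3$. If $n=6$, then $A_3$ equals $3A_1A_2$ modulo squares; we then take $W=\F_2^2$, using only the first two coordinates. Let $\bar\be\in W$ be the reduction of $\be$. For $\xi\in W$ write $A^\xi=\prod A_i^{\xi_i}$ with $\xi_i\in\{0,1\}$.

Let $p\mid m_\be$. If $\xi\cdot\bar\be=0$, then $A^\xi$ has even valuation at $p$, and we write $[A^\xi/p]$ for the Legendre symbol of its unit part. By the table, whether $\bA\in\Omega_p$ depends only on $p\bmod12$ and on the character $\xi\mapsto[A^\xi/p]$. This character is uniformly distributed over the classes of valuation $\be$ in $\cF_p$. So the indicator function of $\Omega_p$ has a Fourier expansion
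$$\sum_{\xi\cdot\bar\be=0}c_{\be,\xi}(p)\,[A^\xi/p],$$
whose coefficients depend only on $p\bmod12$ and satisfy
\begin{equation}\label{eqn:coeff}
c_{\be,0}(p)=\nu_p(\be),\qquad|c_{\be,\xi}(p)|\le\min\{\nu_p(\be),1-\nu_p(\be)\}\quad(\xi\ne0).
\end{equation}

An \emph{index} is a pair $u=(\be,\xi)$ with $\be\in\cV$ and $\xi\cdot\bar\be=0$. There are at most $64$ indices. Extend each $c_u$ multiplicatively. Expanding the product over $p$ amounts to factorising $m_\be=\prod_\xi m_{(\be,\xi)}$, and gives
\begin{equation}\label{eqn:sum}
N_\bd(T)=\sum_{(a_i),(m_u)}\phi\cdot\prod_{u=(\be,\xi)}c_u(m_u)\left(\frac{\prod_i(d_ia_i^n)^{\xi_i}}{m_u}\right)\prod_{u'=(\be',\xi')}\left(\frac{m_{u'}}{m_u}\right)^{\xi\cdot\bar\be'}.
\end{equation}
The variables are squarefree, pairwise coprime and coprime to $Q$, and satisfy $\max|A_i|\le T$.

We call $u,u'$ \emph{linked} if $\xi\cdot\bar\be'+\xi'\cdot\bar\be=1$. Let $\cU_0$ be the set of indices with $\xi=0$. The $\bar\be$ with $\be\in\cV$ and $\delta_\be\ge3/4$ span $W$, so every index outside $\cU_0$ is linked to an index in $\cU_0$. Let $\gamma_u$ be the mean of $|c_u(p)|$ over the primes.

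\begin{lemma}\label{lem:unlinked}
If $\cU\neq\cU_0$ is a set of pairwise unlinked indices, then $\sum_{u\in\cU}\gamma_u\le\beta-1/2$.
\end{lemma}

\begin{proof}
Let $W'$ be the span of the $\bar\be$ occurring in $\cU$, and let $j$ be its codimension. If $(\be,\xi),(\be,\xi')\in\cU$, then $\xi-\xi'$ is orthogonal to $W'$. So each type occurs at most $2^j$ times.

Suppose that $j\ge1$. By \eqref{eqn:coeff} each type contributes at most $2^{j-1}$. For $n=3$ at most $6-2j$ types reduce into $W'$, so the sum is at most $4$. For $n=6$ there are $13$ such types if $j=1$ and $7$ if $j=2$, so the sum is at most $14$.

Suppose that $j=0$. Each type then contributes at most $\delta_\be$. We lose at least $1/2$ if a type is missing, or if a type with $\delta_\be\ge3/4$ occurs with $\xi\ne0$. If neither happens, then every $\xi$ which occurs is orthogonal to a spanning set of $W$, so that $\cU=\cU_0$.
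\end{proof}

\begin{lemma}\label{lem:error}
Let $\Sigma_\bd(T)$ be the part of \eqref{eqn:sum} in which $m_u=1$ for all $u\notin\cU_0$. Uniformly for $\Delta\le L^{100n}$ we have
$$N_\bd(T)=\Sigma_\bd(T)+O(T^{3/n}\Delta^{-1/n}L^{\beta-1/4}).$$
\end{lemma}

\begin{proof}
Let $Z=\exp(L^{1/256})$, and let $Y$ be a sufficiently large fixed power of $L$. Divide \eqref{eqn:sum} into $O(1)$ cells by placing each $m_u$ in one of $[1,Y]$, $(Y,Z]$, $(Z,\infty)$. For a given cell let $\cU=\{u:m_u>Z\}$. By \eqref{eqn:trivial} the number of terms is $O(T^{3/n}L^{64})$, and this remains true if $T$ is multiplied by a constant.

\smallskip
\emph{Case 1: two linked variables $m,m'$ exceed $Y$.} Fix the other variables, the classes of $m,m'$ modulo $Q$, and dyadic ranges $m\asymp M$, $m'\asymp M'$. After interchanging $m$ and $m'$ if necessary, the summand has the form $b_mb'_{m'}(\frac m{m'})$ with $|b_m|,|b'_{m'}|\le1$. The height condition has the form $m'\le g(m)$. We remove it, at the cost of a factor $O(L)$, by writing its indicator function as
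$$\int_0^1\sum_{k\le g(m)}e^{2\pi i\vartheta(k-m')}\,\mathrm{d}\vartheta.$$
For coefficients bounded by $1$ and supported on odd integers, \cite[Lem.~2]{FI} gives
$$\sum_{m\le M}\sum_{m'\le M'}b_mb'_{m'}\Big(\frac m{m'}\Big)\ll MM'(M^{-1/6}+M'^{-1/6})(\log3MM')^{7/6}.$$
So the cell contributes $O(Q^2T^{3/n}L^{67}Y^{-1/6})$. This is $O(T^{3/n}L^{-100})$ by the choice of $Y$, which is acceptable.

\smallskip
\emph{Case 2: Case 1 does not hold and $\cU\ne\cU_0$.} By Mertens' theorem modulo $12$, the sum of $|c_u(m)|/m$ over the admitted squarefree $m\le y$ is $O((\log y)^{\gamma_u})$. We apply this with $y=T$ for $u\in\cU$ and with $y=Z$ otherwise. By \eqref{eqn:trivial} and Lemma \ref{lem:unlinked}, the sum of the absolute values of the terms is $O(T^{3/n}\Delta^{-1/n}L^{\beta-1/2+64/256})$.

\smallskip
\emph{Case 3: Case 1 does not hold and $\cU=\cU_0$.} Then $m_u\le Y$ for all $u\notin\cU_0$. Fix these variables, and suppose that they are not all $1$. Choose $u_0\in\cU_0$ such that the product $q$ of the variables linked to $u_0$ exceeds $1$. Fix all variables except $m=m_{u_0}$, and expand $\phi$ in Dirichlet characters $\chi$ modulo $Q$. We are left with sums
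$$\sum_{\substack{Z<m\le y\\\gcd(m,R)=1}}\mu^2(m)c_{u_0}(m)\chi(m)\Big(\frac mq\Big),$$
where $y,R\le T^{O(1)}$, and $q\le L^{O(1)}$ is squarefree and coprime to $Q$.

Write $m=pm'$, where $p$ is the largest prime factor of $m$, and let $Z_1=\exp(L^{1/512})$. There are $O(y\exp(-\frac12L^{1/512}))$ terms with $p\le Z_1$, by the standard bound for smooth numbers \cite[Ch.~III.5]{Ten}. For the other terms we sum over $p$ first. The function $c_{u_0}(p)\chi(p)(\frac pq)$ has mean zero on the invertible classes modulo $qQ$, and $qQ\le(\log Z_1)^{O(1)}$. By the Siegel--Walfisz theorem the sum over $p$ is $O_k(yL^{-k}/m')$ for every $k$. The $O(L)$ primes dividing $R$ do not affect this, since $y/m'>Z_1$. Summing over $m'$, $\chi$ and the fixed variables gives $O(T^{3/n}L^{-100})$.

\smallskip
The terms left over in Case 3 belong to $\Sigma_\bd(T)$, and all other terms of $\Sigma_\bd(T)$ fall under Case 2. This proves the lemma.
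\end{proof}

\subsection{The main term}
As in Case 2, we have $\Sigma_\bd(T)\ll T^{3/n}\Delta^{-1/n}L^\beta$ uniformly in $\bd$. By Lemma \ref{lem:error} and dominated convergence, it suffices to evaluate $\Sigma_\bd(T)$ for fixed $\bd$.

We now regard the $a_i$ as the variables $m_\be$ attached to the corners, and let $\be$ run over the union $\cV^+$ of $\cV$ and the corners. Let $f_\be$ be the completely multiplicative function with $f_\be(p)=\nu_p(\be)$ for $p\nmid Q$ and $f_\be(p)=0$ for $p\mid Q$. Then
$$\Sigma_\bd(T)=\sum_{\max|A_i|\le T}\phi\cdot\mu^2\Big(\prod_\be m_\be\Big)\prod_\be f_\be(m_\be).$$

First omit the factor $\mu^2$. Put $C_\be=\prod_p(1-f_\be(p)/p)^{-1}(1-1/p)^{\delta_\be}$. As $\eta\to0^+$, the series $\sum f_\be(m)\chi(m)m^{-1-\eta}$ is asymptotic to $C_\be\eta^{-\delta_\be}$ for the principal character $\chi$ modulo $Q$. For the other characters it is $o(\eta^{-\delta_\be})$, because $f_\be(p)\ge1/2$ for $p\nmid Q$. Karamata's Tauberian theorem \cite[Ch.~II.7]{Ten} therefore gives, for $b$ coprime to $Q$,
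$$\sum_{\substack{m\le y\\m\equiv b\bmod Q}}\frac{f_\be(m)}m\sim\frac{C_\be}{\varphi(Q)}\cdot\frac{(\log y)^{\delta_\be}}{\Gamma(\delta_\be+1)}.$$
Thus the measure with mass $L^{-\delta_\be}f_\be(m)/m$ at $y_\be=(\log m)/L$, for each $m\equiv b$, converges weakly on bounded intervals to
$$\frac{C_\be}{\varphi(Q)}\cdot\frac{y_\be^{\delta_\be-1}\,\mathrm{d}y_\be}{\Gamma(\delta_\be)}.$$
The number of $a_i$ in a given class modulo $Q$ is $H_i/Q+O(1)$, where $H_i^n=T/(|d_i|\prod_{\be\in\cV}m_\be^{e_i})\ge1$. Outside any fixed neighbourhood of the boundary of the polytope, the $H_i$ tend to infinity. This boundary has measure zero. Hence the sum without $\mu^2$ is asymptotic to
$$\bar\phi\cdot\mathcal I_n\,T^{3/n}\Delta^{-1/n}L^\beta\prod_{\be\in\cV^+}C_\be,$$
where $\bar\phi$ is the mean of $\phi$ over the invertible classes modulo $Q$.

To restore $\mu^2$, write $\mu^2(\prod m_\be)\prod f_\be(m_\be)$ as the Dirichlet convolution, in all variables, of $\prod f_\be(m_\be)$ and a function $\psi$. The local generating polynomial of $\psi$ is
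$$\Big(1+\sum_\be f_\be(p)U_\be\Big)\prod_\be(1-f_\be(p)U_\be).$$
It has no linear terms, so $\sum|\psi|/\prod m_\be$ converges. Each term of the convolution multiplies the $d_i$ by constants and translates $\phi$ without changing its mean. Dominated convergence now gives
$$\frac{\Sigma_\bd(T)}{T^{3/n}L^\beta}\longrightarrow\frac{\bar\phi\,\mathcal I_n}{\Delta^{1/n}}\prod_p\Big(1-\frac1p\Big)^{\beta+3}\Big(1+\sum_{\be\in\cV^+}\frac{f_\be(p)}p\Big).$$

The set $\cV^+$ contains $(n,0,0)$, $(n-1,1,0)$ and $(n-1,0,1)$. So for $p\mid Q$ the homomorphism $(m_\be)\mapsto(\prod_\be m_\be^{e_i})_i$ maps the tuples of $p$-adic units onto the triples of units whose product is an $n$th power. Thus $\bar\phi=\prod_{p\mid Q}\nu_p(v_p(\bd))$ if $\bd\in\Omega_\infty$, and $\bar\phi=0$ otherwise. Summing over the signs and valuations of $\bd$ gives \eqref{eqn:constant}. This proves Proposition \ref{prop:count}. \qed

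\section{The obstruction from an algebra of order three}

Throughout this section $27\Pi\in\Q^{\times6}$.

\subsection{Local invariants}
The sum of the local invariants of $\cE$ at an adelic point is the sum of the invariants of $(r,f)_\omega$ over all primes $\pp$ of $K$.

\begin{lemma}\label{lem:Etame}
Let $\pp$ lie over $p\ne3$. Then $\inv_\pp(r,f)_\omega=0$ on $X(\Q_p)$.
\end{lemma}

\begin{proof}
Let $v=v_\pp$, which extends $v_p$. We may assume that $r$ is not a cube in $K_\pp$. If $v(s)\ne0$, then $f\equiv\pm1\bmod\pp$ is a cube. So we may also assume that $v(s)=0$.

Each $t_i/t_j$ with $i\neq j$ equals $r^{\pm1}$ modulo cubes. If $3\nmid v(r)$, then the $v(t_i)$ are distinct, and \eqref{eqn:s} gives
$$2v(s)=v(t_3)+\min_iv(t_i)-v(t_1)-v(t_2)\ne0.$$
Hence $3\mid v(r)$. Then $p\neq2$, as every element of $\Z_2^\times$ is a cube. The extension $K_\pp(\sqrt[3]r)$ is unramified, so it suffices to show that $3\mid v(f)$. One of $1\pm s$ is a unit, whence $v(f)=\pm v(1-s^2)$. Since $-t_i/t_3$ is not a cube, we have $v(t_i+t_3)=\min\{v(t_i),v(t_3)\}$ for $i=1,2$. All $v(t_i)$ are congruent modulo $3$, so \eqref{eqn:s} shows that $3\mid v(1-s^2)$.
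\end{proof}

The cubes in $1+3\Z_3$ are the elements of $1+9\Z_3$. Therefore
\begin{equation}\label{eqn:mod9}
u_1,u_2,u_3\in1+3\Z_3,\quad u_1u_2u_3\in\Q_3^{\times3}\quad\Longrightarrow\quad u_1+u_2+u_3\equiv3\bmod9.
\end{equation}

\begin{lemma}\label{lem:Ewild}
Let $\lambda=\sqrt{-3}$. If \eqref{eqn:star} holds, then $\inv_\lambda(r,f)_\omega\ne0$ at every point of $X(\Q_3)$.
\end{lemma}

\begin{proof}
Write $t_i=3^mu_i$ with $m=\min v_3(t_i)$. By \eqref{eqn:star}, $m$ is odd and those $u_i$ which are units are $1\bmod3$. As $w^2=3^m\sum u_i$, all three must be units. By \eqref{eqn:mod9} we have $v_3(w^2)=m+1$, so $v_3(s^2)=1$. Since $s\in\lambda\Q_3$, it follows that $s\equiv\pm\lambda\bmod\lambda^3$, and so $f\equiv\omega^{\pm1}\bmod\lambda^3$.

Modulo cubes, $r$ equals the non-cube unit $u_1/u_2$, hence equals $2^{\pm1}$. The cube root of an element which is $1\bmod\lambda^3$ generates an unramified extension of $K_\lambda$, from which $2$ is a norm. So the invariant is $\pm\inv_\lambda(2,\omega)_\omega$. By reciprocity this is, up to sign, the invariant of $(2,\omega)_\omega$ at the prime $(2)$. The latter is non-zero because $\omega$ is not a cube in $\F_4$.
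\end{proof}

\subsection{Counting}

\begin{theorem}\label{thm:E}
If $27\Pi\in\Q^{\times6}$, \eqref{eqn:star} holds and $X$ is everywhere locally soluble, then $\bA$ lies in case \textup{(5)} and $\cE$ obstructs the Hasse principle. The number of such $\bA$ with $\max|A_i|\le T$ is asymptotic to $c_5T^{1/2}(\log T)^{67/4}$ for some $c_5>0$.
\end{theorem}

\begin{proof}
By \eqref{eqn:star}, no $-3A_i$ is a square and no $A_j/A_k$ is a cube, even in $\Q_3$. The obstruction follows from Lemmas \ref{lem:Etame} and \ref{lem:Ewild}. For the count, apply Proposition \ref{prop:count} with $n=6$. We take $\Omega_v$ to be the set of soluble classes, subject to \eqref{eqn:star} when $v=3$. These sets are non-empty by the following example.
\end{proof}

\begin{example}
The surface \eqref{eqn:ex5} has $\Pi=27\cdot13^6$ and satisfies \eqref{eqn:star}. At $(1,1,1)$ the sextic takes the value $9\cdot793$, which is a square in $\mathbb R$, $\Q_2$ and $\Q_3$. The coefficient $A_2=3\cdot13^2$ is a square in $\Q_{13}$, and Lemma \ref{lem:soluble} covers all other primes.
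\end{example}

\section{The obstruction from a quaternion algebra}

Throughout this section $\Pi=2B^3$.

\subsection{Local invariants}
Over $\Q_v$, a rescaling preserves the functions $z_k$ if $B$ is rescaled accordingly. If there are three choices of $B$ in $\Q_v$, then the resulting algebras are permuted by the automorphism $x_3\mapsto\omega x_3$. So the set $\inv_v\cD(X(\Q_v))$ depends only on the class of $\bA$ in $\cF_v$.

\begin{lemma}\label{lem:nonsquare}
Over an algebraically closed field of characteristic other than $2$ and $3$, the function $1-z_3$ is not a square on $C$.
\end{lemma}

\begin{proof}
Otherwise $B^2x_3^4-A_1A_2x_1^2x_2^2$ would be the square of a global section of $\mathcal O_C(2)$, that is, of a quadratic form. Since $C$ has degree $6$, this would be an identity of polynomials. But this quartic is a product of two distinct irreducible conics.
\end{proof}

\begin{proposition}\label{prop:Dlocal}
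Let $\bA\in\cF_v$.
\begin{enumerate}
\item If some $A_i$ is a square in $\Q_v$, then $\inv_v\cD(X(\Q_v))=\{0\}$.
\item If $v=p\ge5$, then $\cD$ vanishes on $X(\Q_p)$ unless the $v_p(A_i)$ are all odd and congruent modulo $6$.
\item There is an absolute constant $p_0$ such that, if $p>p_0$ and the $v_p(A_i)$ are all odd and congruent modulo $6$, then $\inv_p\cD(X(\Q_p))=\{0,1/2\}$.
\item If $v=23$ and $A_i=23u_i$, where the $u_i$ are units with the same Legendre symbol, then $\inv_{23}\cD(X(\Q_{23}))=\{1/2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from Proposition \ref{prop:D}.

(2) If the $v_p(t_i)$ are not all equal, choose $k$ with $v_p(t_k)$ minimal. Then $v_p(z_k)>0$ by \eqref{eqn:z}, so $1-z_k$ is a square. If they are all equal, then the $v_p(A_i)$ are congruent modulo $6$, and we may assume that they are even. The $z_k$ are units with product $4\not\equiv1\bmod p$. So some $1-z_k$ is a unit, and the symbol vanishes.

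(3) We argue as in \cite{Bri}. After rescaling, $A_i=pu_i$ with units $u_i$. Each $\F_p$-point of the smooth curve $\sum u_ix_i^6=0$ lifts to a point of $X(\Q_p)$ with $w=0$. If $1-z_3$ is a unit there, then the invariant is $0$ or $1/2$ according as $1-z_3$ is a square or not. By Lemma \ref{lem:nonsquare}, for each $b\in\F_p^\times$ the double cover $by^2=1-z_3$ of this curve is geometrically integral. Its genus is bounded, so the Hasse--Weil bound shows that both values occur for large $p$.

(4) The non-zero squares modulo $23$ are $1,2,3,4,6,8,9,12,13,16,18$, and each is a sixth power. At any point, the $t_i$ of minimal valuation must cancel, since this valuation is odd. As $-1$ is not a square, all three $t_i$ have the same valuation. The solutions of $1+b+b'=0$ in non-zero squares are $\{b,b'\}=\{4,18\},\{6,16\},\{9,13\}$. In each case $(1:b:b')$ is a permutation of $(1:4:18)$. Conversely, this solution lifts to a point of $X(\Q_{23})$. So for some $k$ we have $z_k^3\equiv4\cdot4\cdot18\equiv12$, which forces $z_k\equiv13$. Then $1-z_k\equiv11$ is not a square, and the invariant is $1/2$.
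\end{proof}

\begin{example}
The surface \eqref{eqn:ex4} has $\Pi=2\cdot115^3$ and lies in case (4). Here $A_1>0$, $A_2\in\Q_5^{\times2}$, and $A_3=-23$ is a square in $\Q_2$ and $\Q_3$. The numbers $5,-50,-1$ are non-squares modulo $23$. By Lemma \ref{lem:soluble} and Proposition \ref{prop:Dlocal}, the surface is everywhere locally soluble, and the invariant of $\cD$ is $1/2$ at $23$ and $0$ elsewhere.
\end{example}

\subsection{Counting}

\begin{theorem}\label{thm:D}
The number of $\bA$ with $\max|A_i|\le T$ and $4\Pi\in\Q^{\times3}$ for which $\cD$ obstructs the Hasse principle is asymptotic to $c_4T(\log T)^{9/2}$ for some $c_4>0$.
\end{theorem}

\begin{proof}
For $\epsilon\in\{0,1/2\}$, let $\Omega_v^\epsilon\subset\cF_v$ be the set of classes with $\inv_v\cD(X(\Q_v))=\{\epsilon\}$. Let $S$ consist of $\infty$ and all $p\le\max\{p_0,23\}$. Then $\Omega_p^{1/2}=\emptyset$ for $p\notin S$.

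As $2\cD=0$, it gives an obstruction exactly when every local invariant takes a single value and these values sum to $1/2$. So we must count the disjoint union of the sets $\{\bA:\bA\in\Omega_v^{\epsilon_v}\text{ for all }v\}$, where $(\epsilon_v)$ runs over the finitely many vectors supported on $S$ with sum $1/2$. By Lemma \ref{lem:soluble} and Proposition \ref{prop:Dlocal}(2),(3), the system $(\Omega_v^{\epsilon_v})$ is admissible unless one of its members is empty. Proposition \ref{prop:count} with $n=3$ gives the asymptotic formula. By Proposition \ref{prop:Dlocal}(1),(4), we have $(1,1,2)\in\Omega_v^0$ for all $v$ and $(23,23,46)\in\Omega_{23}^{1/2}$. Hence $c_4>0$.
\end{proof}

\part{Bounding the Brauer group}

\section{Cohomology and the Brauer group}

\subsection{The Galois action}
The group $G=\mu_6^3/\mu_3$ acts on $\Xbar$ by scaling the $x_i$. We have $G=G_2\times G_3$, where $G_3=\mu_3^3/\mu_3$ and $G_2$ is generated by the sign changes $\sigma_1,\sigma_2,\sigma_3$. The product $\sigma_0=\sigma_1\sigma_2\sigma_3$ is the map $w\mapsto-w$. Let $h$ be the pull-back of a line in $\PP^2$, and let $P=h^\perp\subset\HH^2(X(\mathbb C),\Z(1))$.

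The following is contained in \cite[Thm.~7.2, Lem.~8.3, Props.~8.8 and 8.13]{GLN}. The Galois action is that on $\ell$-adic cohomology.

\begin{theorem}[Gvirtz--Loughran--Nakahara]\label{thm:GLN}\hfill
\begin{enumerate}
\item The $\Z[G]$-module $P$ is cyclic. The space $P\otimes K$ is the sum of $21$ eigenlines $V_\ba$, one for each character $\ba\in(\Z/6\Z\setminus\{0\})^3$ with $a_1+a_2+a_3=3$. The transcendental lattice spans $V_{(1,1,1)}\oplus V_{(5,5,5)}$.
\item On the other lines, $\Gamma_K$ acts by the sextic Kummer character of $b_\ba\prod_i(-A_i)^{-a_i}$. Here $b_\ba=1,1,-1,-4,-1/4$ when $\ba$ is a permutation of $(3,3,3)$, $(1,3,5)$, $(2,3,4)$, $(2,2,5)$, $(4,4,1)$, respectively.
\item For a prime $\ell\ge5$ we have $(\Br\Xbar)\{\ell\}^{\Gamma_K}=0$, unless $\ell=5$ and $-5\Pi\in K^{\times6}$, or $\ell=7$ and $\Pi/7\in K^{\times6}$.
\end{enumerate}
\end{theorem}

We call the lines in (2) \emph{algebraic}. Modulo squares, the number in (2) is $-\Pi$ if all $a_i$ are odd, and $A_i$ if $a_i$ is the only odd entry. Modulo cubes, it is $(A_j/A_k)^{\pm1}$ if $a_i$ is the only entry equal to $3$, and $(4\Pi)^{\pm1}$ if no entry equals $3$.

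\subsection{Coinvariants}
Put $\fB=\Br X/\Br_0X$ and $H=\HH^2(\Xbar,\Z_\ell(1))$.

\begin{lemma}\label{lem:coinv}
The group $\fB\{\ell\}$ embeds $G_2$-equivariantly in the Pontryagin dual of the torsion subgroup of the coinvariants $H_{\Gamma_\Q}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Q_\ell/\Z_\ell(1)$. By the Kummer sequence, $(\Br X)\{\ell\}$ is the quotient of $\HH^2(X,\Lambda)$ by $\Pic X\otimes\Q_\ell/\Z_\ell$. As $\HH^1(\Xbar,\Lambda)=0$, the Hochschild--Serre spectral sequence embeds $\fB\{\ell\}$ in the quotient of $\HH^2(\Xbar,\Lambda)^{\Gamma_\Q}$ by the image of $\Pic X\otimes\Q_\ell/\Z_\ell$. The Tate conjecture holds for K3 surfaces over number fields, so this image is the maximal divisible subgroup. By Poincar\'e duality, $\HH^2(\Xbar,\Lambda)^{\Gamma_\Q}$ is dual to $H_{\Gamma_\Q}$.
\end{proof}

\begin{proposition}\label{prop:Brauer}
Suppose that $\bA$ lies in case \textup{(1)} and that no $A_i$ is a square.
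\begin{enumerate}
\item If $\fB\{2\}\ne0$, then $4\Pi$ is a cube.
\item If $\fB\{3\}\neq0$, then $-\Pi$ or $27\Pi$ is a sixth power.
\item Each $\sigma_i$ acts as $-1$ on the elements of odd order in $\fB$.
\item If $4\Pi$ is a cube and $\bA$ is generic, then $\#\fB\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses mean that no $A_i$ is a square in $K$ and no $A_j/A_k$ is a cube in $K$. For $\ell=2,3$ we decompose $H$ into isotypic components for the prime-to-$\ell$ part of $G$. These are stable under $\Gamma_\Q$. A component $M\subset P\otimes\Z_\ell$ is free of rank one over a local quotient ring $R$ of $\Z_\ell[G]$. Since $\Gamma_K$ commutes with $G$, it acts on $M$ through a homomorphism $\rho:\Gamma_K\to R^\times$. Thus
$$M_{\Gamma_K}\cong R/J,\qquad J=(\rho(\gamma)-1:\gamma\in\Gamma_K).$$
In particular $M_{\Gamma_K}=0$ if some eigenvalue of some $\rho(\gamma)$ is a root of unity whose order is not a power of $\ell$, since $\rho(\gamma)-1$ is then a unit.

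\smallskip
\emph{The case $\ell=2$.} We have $H=H^{G_3}\oplus M_0\oplus M_1\oplus M_2\oplus M_3$. Here $M_0$ contains the $\ba$ with no entry $3$, and $M_i$ those for which $a_i$ is the only entry $3$. The summand $H^{G_3}$ has rank $2$. The map $(w:x_1^3:x_2^3:x_3^3)$ has odd degree $9$ onto a smooth quadric, so it identifies $H^{G_3}$ with the second cohomology of that quadric. This is a permutation module for $\Gamma_\Q$, and has torsion-free coinvariants. The coinvariants of $M_1,M_2,M_3$ vanish because no $A_j/A_k$ is a cube. Those of $M_0$ vanish unless $4\Pi$ is a cube. This proves (1).

Now let $4\Pi$ be a cube and let $\bA$ be generic. The module $M_0$ has rank $8$ and $\sigma_0$ acts on it as $-1$. So $R$ is the group ring of $\langle\sigma_1,\sigma_2\rangle$ over $\Z_2[\omega]$, with maximal ideal $\fm=(2,\sigma_1-1,\sigma_2-1)$. The quadratic characters of $A_1,A_2,A_3$ define a surjection $g:\Gamma_K\to G_2$. The elements $\rho(\gamma)$ and $g(\gamma)$ agree on the algebraic lines, that is, at every character except $\sigma_1,\sigma_2\mapsto-1$. Hence
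$$\rho(\gamma)-g(\gamma)\in(1-\sigma_1)(1-\sigma_2)R\subset\fm^2.$$
As $g$ takes the values $-1,\sigma_1,\sigma_2$ in $R$, we get $J+\fm^2=\fm$. So $J=\fm$ by Nakayama's lemma, and $(M_0)_{\Gamma_K}\cong\F_4$. Complex conjugation inverts $G_3$, so it acts semilinearly, and in particular non-trivially, on this group. Therefore $\#\fB\{2\}\le2$.

\smallskip
\emph{The case $\ell=3$.} We have $H=\Z_3h\oplus M_0'\oplus M_1'\oplus M_2'\oplus M_3'$. Here $M_0'$ contains the $\ba$ with all entries odd, and $M_i'$ those for which $a_i$ is the only odd entry. The coinvariants of $M_1',M_2',M_3'$ vanish because no $A_i$ is a square in $K$. So only $M_0'$ contributes to $\fB\{3\}$, and each $\sigma_i$ acts on it as $-1$. Its coinvariants vanish unless $-\Pi\in K^{\times2}$.

Suppose that $-\Pi\in K^{\times2}$ but that $\Pi$ is not a cube. As $M_0'$ has rank $9$, we have $R=\Z_3[G_3]$. Let $I$ be the augmentation ideal. By Theorem \ref{thm:GLN}(2), the cubic characters of the $A_i$ define a homomorphism $g:\Gamma_K\to G_3$ which agrees with $\rho$ on the algebraic lines. It is surjective, since none of $\Pi$ and the $A_j/A_k$ is a cube. The element $\rho(\gamma)-g(\gamma)$ is killed by every character of $G_3$ other than $\pm(1,1,1)$. So it lies in $I$, and it maps to zero in $\Z_3[G_3/G']$ for three different subgroups $G'$ of order $3$. Its class in $I/I^2\cong G_3$ lies in each $G'$, hence is trivial. Thus $J+I^2=I$, and $J=I$ by Nakayama's lemma. So $(M_0')_{\Gamma_K}\cong\Z_3$ is torsion-free, as is its direct summand $(M_0')_{\Gamma_\Q}$.

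It follows that $\fB\{3\}=0$ unless $-\Pi\in K^{\times6}\cap\Q^\times=\Q^{\times6}\cup-27\Q^{\times6}$. This proves (2).

\smallskip
\emph{The case $\ell\ge5$.} The group $\Gamma_\Q$ acts on $\Pic\Xbar$ through a group of order prime to $\ell$. So $\HH^1(\Q,\Pic\Xbar)\{\ell\}=0$, and $\fB\{\ell\}$ embeds in $(\Br\Xbar)^{\Gamma_K}$. Each $\sigma_i$ acts as $-1$ on the transcendental lattice, hence on $\Br\Xbar$. This completes the proof of (3). If $4\Pi$ is a cube, then $\fB$ has no odd torsion, by (2) and Theorem \ref{thm:GLN}(3). This completes the proof of (4).
\end{proof}

\subsection{The generic surface in family (4)}

\begin{proposition}\label{prop:generator}
If $4\Pi$ is a cube and $\bA$ is generic, then $\fB\cong\Z/2\Z$ is generated by $\cD$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Brauer}(4) it suffices to show that $\cD$ is non-constant. None of $A_1,A_2,A_3,-\Pi$ is a square in $K$, so $\Gamma_K$ acts non-trivially on every algebraic line. As $h^2=2$, it follows that $\Pic X=\Z h$.

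Let $F=(t_1+t_2+t_3)/x_3^6$. Over $\Q(\PP^2)$ the conic \eqref{eqn:matrix} has class $(A_1F,1-z_3)$. This class is unramified away from $C$, and has residue $1-z_3$ along $C$. Suppose that $\cD$ is the image of $\alpha\in\Br\Q$. Then $(A_1F,1-z_3)-\alpha$ is split by $\sqrt F$, so it equals $(F,g)$ for some $g\in\Q(\PP^2)^\times$. Multiplying $g$ by a power of $-F$, we may assume that $g$ is a unit along $C$.

Let $D$ be a prime divisor along which $g$ has odd order. Since $(F,g)$ is unramified along $D$, the preimage of $D$ in $X$ has two components. As $\Pic X=\Z h$, one of them is cut out by a form $a+bw$, where $a,b$ are forms in the $x_i$. Then $D$ is cut out by $a^2-b^2(t_1+t_2+t_3)$, which restricts to a square on $C$. Hence the residue $g|_C$ is a constant times a square. This contradicts Lemma \ref{lem:nonsquare}.
\end{proof}

\section{Evaluating classes of odd order}

In this section $X=X_\bA$ is defined over $\Q_p$. Call $\alpha\in\Br X$ \emph{anti-invariant} if it has odd order and $\sigma_i^*\alpha=-\alpha$ for $i=0,1,2,3$. Such a class vanishes at every boundary point, since each boundary point is fixed by some $\sigma_i$. The use of points with a zero coordinate to control classes of odd order goes back to Ieronymou and Skorobogatov \cite{IS}. We need two further sources of vanishing.

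\begin{lemma}\label{lem:Fermat}
Every anti-invariant class on $X_{(3,3,3)}$ vanishes at $(3:1:1:1)$.
\end{lemma}

\begin{proof}
Over $\Q_p(\omega,\sqrt{-1})$ the surface contains the curve
$$x_1^2+\omega x_2^2+\omega^2x_3^2=0,\qquad w=3x_1x_2x_3.$$
This curve is isomorphic to $\PP^1$, and passes through both $(3:1:1:1)$ and a rational boundary point. The class is constant on it. So its value at $(3:1:1:1)$ vanishes over an extension of degree dividing $4$, and is therefore zero.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $x\in X(\Q_p)$ satisfy $\tau=t_1+t_2\ne0$, and let $E$ be the elliptic curve $V^2=U^3+\tau^2A_3$. If $\ell\ne p$ is an odd prime and $E(\Q_p)[\ell]=0$, then every anti-invariant class $\alpha$ of $\ell$-power order vanishes at $x$.
\end{lemma}

\begin{proof}
Fixing the ratio $(x_1:x_2)$ gives a curve $D:w^2=\tau y^6+A_3x_3^6$ on $X$ through $x$. Its quotient by $\sigma_0\sigma_3$ is $E$, via $U=\tau y^2/x_3^2$ and $V=\tau w/x_3^3$, and $\sigma_0$ induces $[-1]$ on $E$. The class $\alpha|_D$ is fixed by $\sigma_0\sigma_3$, so it is the pull-back of $\alpha'=\frac12\cores(\alpha|_D)\in(\Br E)\{\ell\}$. We have $[-1]^*\alpha'=-\alpha'$, so $\alpha'$ vanishes at the origin. Evaluation on zero-cycles factors through $\Pic E$, so $\alpha'$ defines a homomorphism $E(\Q_p)\to(\Br\Q_p)\{\ell\}$ of finite exponent. The group $E(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p$ and has no $\ell$-torsion. Hence it is $\ell$-divisible, and the homomorphism is zero.
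\end{proof}

\begin{proposition}\label{prop:neutral}
Suppose that $X(\Q_p)\ne\emptyset$.
\begin{enumerate}
\item If $p\ne3$, then there is a point of $X(\Q_p)$ at which all anti-invariant classes vanish.
\item If $p=3$, then the same holds for the anti-invariant classes of order prime to $3$.
\item If $p=3$, $\Pi\in\Q_3^{\times3}$ and \eqref{eqn:star} fails, then the same holds for all anti-invariant classes.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X(\Q_p)$ contains no boundary point. The case $p\geq5$ then follows from Lemmas \ref{lem:soluble} and \ref{lem:Fermat}. So let $p\in\{2,3\}$ and fix $x\in X(\Q_p)$. No $A_i$ is a square, no $t_i+t_j$ is zero or a square, and no term can be absorbed. Write $t_i=p^mu_i$ with $m=\min v_p(t_i)$. We treat the $\ell$-primary classes for each odd prime $\ell$.

\smallskip
\emph{The case $\ell\ge5$.} The curve $E$ of Lemma \ref{lem:elliptic} has $j$-invariant $0$, so its reduction is additive or good. If it is additive, then the component group has order at most $4$, and $E(\Q_p)[\ell]=0$. For $p=3$ the discriminant has odd valuation, so the reduction is not good. If $p=2$ and the reduction is good, then $\#E(\F_2)=3$, because $2$ is inert in the field $K$ of complex multiplication. So $E(\Q_p)[\ell]=0$ in all cases, and the classes vanish at $x$. This proves (2).

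\smallskip
\emph{The case $p=2$, $\ell=3$.} Suppose that all $A_i$ lie in $-3\Q_2^{\times2}$. Then $m$ is even. As no term can be absorbed, each $u_i$ is $5$ or $4$ modulo $8$. So $\sum u_i\equiv5,6$ or $7\bmod8$, which is not a square. After renumbering we may therefore assume that neither $A_3$ nor $-3A_3$ is a square. A point of order $3$ on $E$ has $V^2=\tau^2A_3$ or $V^2=-3\tau^2A_3$. Hence $E(\Q_2)[3]=0$, and the classes vanish at $x$. This completes the proof of (1).

\smallskip
\emph{The case $p=\ell=3$, with $\Pi$ a cube.} Suppose that $m$ is even. Those $u_i$ which are units are then $-1\bmod3$. There must be at least two of them, and their sum is a square, which was excluded. So $m$ is odd, and $3\mid\sum u_i$. At least two of the $u_i$ are units. As $\Pi$ is a cube, the third is a unit or is divisible by $27$, and in the latter case it could be absorbed. So all three are units with the same residue $\epsilon=\pm1$ modulo $3$. By \eqref{eqn:mod9} we have $\sum u_i\equiv3\epsilon\bmod9$. Since $3^m\sum u_i$ is a square, $\epsilon=1$.

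Thus every $3A_i$ is a square. As \eqref{eqn:star} fails, $A_1/A_2$ is a cube, and hence every $A_j/A_k$ is a sixth power. So $X$ is a rescaling of $X_{(3,3,3)}$, and Lemma \ref{lem:Fermat} gives (3).
\end{proof}

\part{Proof of the main theorems}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:odd}}
The conditions are sufficient by Theorem \ref{thm:E}. Conversely, suppose that $X$ is obstructed. Then $X(\Q)=\emptyset$, so no $A_i$ is a square. By Proposition \ref{prop:Brauer}(1),(3), every element of $\fB$ has odd order and is negated by each $\sigma_i$. Lifting it to a class of odd order and applying $\prod_{i=1}^3\frac12(1-\sigma_i^*)$, we obtain an anti-invariant representative. Classes of odd order vanish at real points.

If $\fB\{3\}=0$, then Proposition \ref{prop:neutral}(1),(2) gives an adelic point orthogonal to $\Br X$. Hence $\fB\{3\}\ne0$, and $-\Pi$ or $27\Pi$ is a sixth power by Proposition \ref{prop:Brauer}(2). In particular $\Pi$ is a cube, and Proposition \ref{prop:neutral}(1),(3) shows that \eqref{eqn:star} must hold. Then $v_3(\Pi)$ is odd, so it is $27\Pi$ which is a sixth power. \qed

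\subsection{Proof of Theorem \ref{thm:main}}
The first assertion follows from Theorem \ref{thm:odd}. By the same theorem, $N_5(T)$ counts exactly the triples of Theorem \ref{thm:E}, which gives its asymptotic formula.

Let $4\Pi$ be a cube. If $\bA$ is generic, then it lies in case (4), and by Proposition \ref{prop:generator} the surface is obstructed if and only if $\cD$ obstructs the Hasse principle. By Lemma \ref{lem:nongeneric}, $N_4(T)$ therefore differs from the count in Theorem \ref{thm:D} by $O(T(\log T)^4)$. Hence $N_4(T)\sim c_4T(\log T)^{9/2}$. \qed

\subsection{Proof of Theorem \ref{thm:N1}}
Add the two formulae of Theorem \ref{thm:main} and take $c=c_4$. \qed

\end{document}
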